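\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]

\newcommand{\GBL}{\mathsf{GBL}}
\newcommand{\BL}{\mathsf{BL}}
\newcommand{\Luk}{\textsf{\L}}
\newcommand{\SL}{\mathsf{S4}\textsf{\L}}
\newcommand{\Ln}[1]{\textbf{\L}_{#1}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Op}{\mathcal{G}}
\newcommand{\imp}{\Rightarrow}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Interpolation and Modal Companions for GBL]{On Interpolation and Modal Companions for Generalised Basic Logic}
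\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Generalised basic logic $\GBL$ is a common fragment of intuitionistic logic and \L ukasiewicz logic. It is known to embed faithfully into a \L ukasiewicz version $\SL$ of the modal system $\mathsf{S4}$. We represent models of $\GBL$ by open elements of models of $\SL$, keeping track of two invariants of the representation. We show that any two algebras with a common subalgebra can be represented simultaneously. Hence commutative GBL-algebras and hoops have the amalgamation property, and $\GBL$ has the deductive interpolation property. We also find the closure condition that characterises algebras of open elements. It follows that all $n$-potent extensions of $\GBL$ have modal companions, while a continuum of extensions of H\'ajek's logic $\BL$ have none. For extensions of $\BL$ we give an explicit criterion.
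\end{abstract}

\maketitle

\textbf{Keywords:} algebraic logic, GBL-algebra, hoop, MV-algebra, amalgamation, deductive interpolation, modal companion.

\section{Introduction}

Generalised basic logic $\GBL$ is what remains of H\'ajek's fuzzy logic $\BL$ \cite{Hajek} when the prelinearity axiom is dropped. Its models, the GBL-algebras, include both Heyting algebras and MV-algebras. Their structure theory goes back to the work of W.~Blok and I.~Ferreirim on hoops \cite{BF} and was developed in \cite{GT,JM}.

Interpolation is well understood for both main kinds of extensions of $\GBL$. L.~Maksimova \cite{Maks} described the superintuitionistic logics with interpolation by classifying the varieties of Heyting algebras with the amalgamation property. On the many-valued side, amalgamation was proved for MV-algebras by D.~Mundici \cite{Mundici} and for BL-algebras by F.~Montagna \cite{Montagna}. G.~Metcalfe, F.~Montagna and C.~Tsinakis \cite{MMT} treated further varieties of GMV-algebras and GBL-algebras, and W.~Fussner and S.~Santschi \cite{FS} classified the extensions of $\BL$ with deductive interpolation. The positive many-valued results rely on a reduction to chains, which is not available without prelinearity. Whether the variety of all commutative GBL-algebras has the amalgamation property is not settled in these papers. To our knowledge this question, and the same question for hoops, have remained open.

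W.~Fussner and W.~Zuluaga Botero \cite{FZ} proved that the G\"odel--Tarski translation embeds $\GBL$ faithfully into a modal \L ukasiewicz logic $\SL$. Their theorem concerns $\GBL$ itself, and raises a second question: which extensions of $\GBL$ have modal companions? For superintuitionistic logics and $\mathsf{S4}$ the answer is that all of them do (see \cite{CZ}).

We approach the second question with an idea that D.~Anishchenko \cite{An} used for Nelson's logic. He represents twist-structures over Heyting algebras by open pairs on the modal side, and controls the representation by two invariants, a filter and an ideal. The ideal does not come back unchanged from the modal side: it is replaced by its closure. Thus only the structures with a closed ideal are algebras of open pairs, and a logic that is sensitive to the closure has no modal companion.

A similar closure appears twice for GBL-algebras. First, the set of elements that are non-zero at a point of a representation has to be closed under products, and the trace of this closure on a subalgebra may be larger than the subalgebra itself predicts. We record the closed set as a second invariant of the point. Matching both invariants yields our main result: \emph{hoops and commutative GBL-algebras have the amalgamation property, so $\GBL$ has deductive interpolation} (Theorem~\ref{t:AP} and Corollaries~\ref{c:comm},~\ref{c:DIP}). Second, open elements turn out to be closed under the \L ukasiewicz sum, which is not an operation of GBL-algebras. This condition characterises algebras of open elements (Theorem~\ref{t:rep}), and so determines which logics have modal companions.

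Section~2 fixes the logics, the algebras and the translation. In Section~3 we study points of GBL-algebras and algebras of open elements. Section~4 contains the amalgamation theorem; it uses only Subsection~3.1 from the previous section. In Section~5 we prove that all $n$-potent logics have modal companions, give a criterion for extensions of $\BL$, and exhibit a continuum of logics without companions.

\section{Preliminaries}

This section collects the definitions and the published results that we use. For universal algebra we refer to \cite{BS}.

\subsection{Logics}

We use the language $\mathcal{L}=\{\wedge,\vee,\cdot,\to,0,1\}$ and its expansion $\mathcal{L}^{\Box}$ by a unary connective $\Box$. As usual, $\neg\varphi:=\varphi\to0$, $\varphi\leftrightarrow\psi:=(\varphi\to\psi)\wedge(\psi\to\varphi)$, and $\varphi^n$ is the product of $n$ copies of $\varphi$. Starting from the full Lambek calculus with exchange and weakening $\mathsf{FL_{ew}}$, put
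\begin{align*}
\GBL&=\mathsf{FL_{ew}}+\{(p\wedge q)\to p\cdot(p\to q)\},\\
\BL&=\GBL+\{(p\to q)\vee(q\to p)\},\\
\Luk&=\BL+\{\neg\neg p\to p\}.
\end{align*}
The logic $\SL$ of \cite{FZ} extends $\Luk$ by the necessitation rule $\varphi/\Box\varphi$ and the axioms
\begin{gather*}
\Box(p\to q)\to(\Box p\to\Box q),\qquad \Box p\to p,\qquad \Box p\to\Box\Box p,\\
\Box(p\cdot q)\leftrightarrow(\Box p\cdot\Box q),\qquad \Box(p\wedge q)\leftrightarrow(\Box p\wedge\Box q).
\end{gather*}
An \emph{extension} of one of these logics is a larger set of formulas closed under substitution, modus ponens and, in the modal case, necessitation. An extension of $\GBL$ is \emph{$n$-potent} if it contains $p^n\to p^{n+1}$.

For an extension $L$ of $\GBL$, write $\varphi\vdash_L\psi$ if $\psi$ is derivable from $L\cup\{\varphi\}$ by modus ponens. The logic $L$ has the \emph{deductive interpolation property} if $\varphi\vdash_L\psi$ implies $\varphi\vdash_L\theta$ and $\theta\vdash_L\psi$ for some $\theta$ whose variables occur in both $\varphi$ and $\psi$.

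\subsection{Algebraic semantics}

A \emph{hoop} is a commutative monoid $\langle A;\cdot,1\rangle$ with an operation $\imp$ such that $a\le b:\iff a\imp b=1$ is a partial order with greatest element $1$, any two elements have a meet, and
\[
ab\le c\iff a\le b\imp c,\qquad a(a\imp b)=a\wedge b.
\]
A \emph{lattice hoop} is a hoop with a join operation $\vee$ in its signature. A \emph{GBL-algebra} is a lattice hoop with a constant $0$ for the least element. A formula is \emph{valid} in an algebra if it always takes the value $1$. The extensions of $\GBL$ are exactly the logics of varieties of GBL-algebras. The models of $\BL$ and $\Luk$ are the \emph{BL-algebras} and the \emph{MV-algebras}. In MV-algebras we write $\to$ instead of $\imp$, and put $a\oplus b:=\neg(\neg a\cdot\neg b)$. A hoop is \emph{Wajsberg} if $(a\imp b)\imp b=(b\imp a)\imp a$.

A \emph{filter} is a non-empty upward closed set that is closed under products. In all three signatures congruences correspond to filters, and the congruence extension property holds. Since $b\le a\imp b$, a filter that contains $b$ contains $a\imp b$. A filter $P$ of a lattice hoop is \emph{prime} if $a\vee b\in P$ implies $a\in P$ or $b\in P$.

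The \emph{ordinal sum} $\A\boxplus\W$ of two hoops is their union with the units identified. Both summands are subhoops, and for $a\in A\setminus\{1\}$ and $w\in W$ we have $aw=a$, $w\imp a=a$ and $a\imp w=1$. Sums over an arbitrary chain of indices are defined likewise.

By an \emph{MV-chain} we always mean a non-trivial totally ordered MV-algebra. We write $\Ln{k}$ for the MV-chain $\{0,\frac1k,\dots,1\}$ and $\mathbf 2$ for $\Ln1$. A class of algebras has the \emph{amalgamation property} if any two members with a common subalgebra in the class have embeddings into one member that agree on this subalgebra.

\begin{theorem}\label{t:facts}\hfill
\begin{enumerate}[1.]
\item Every subdirectly irreducible hoop has the form $\A'\boxplus\W$, where $\W$ is a non-trivial totally ordered Wajsberg hoop \cite{BF}.
\item Every non-trivial totally ordered Wajsberg hoop $\W$ is a filter of an MV-chain $\widehat\W$ that it generates. If $\W$ has a least element, then $\widehat\W=\W$ (see \cite{AM,BF}).
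\item Every MV-algebra is a subdirect product of MV-chains. Every MV-chain is an interval $[0,1]$ of a totally ordered abelian group, with $ab=(a+b-1)\vee0$, $a\to b=(1-a+b)\wedge1$ and $a\oplus b=(a+b)\wedge1$ \cite{CDM}.
\item The class of MV-chains and the variety of abelian $\ell$-groups have the amalgamation property \cite{Mundici,Pierce}.
\item Every BL-algebra is a subdirect product of chains \cite{Hajek}. Every non-trivial BL-chain is, in a unique way, an ordinal sum of non-trivial totally ordered Wajsberg hoops, its \emph{components}, and has a bounded first component \cite{AM}.
\end{enumerate}
\end{theorem}

Two standard observations will be needed.

\begin{lemma}\label{l:subhoop}
An isomorphism between subhoops of two MV-chains extends to an isomorphism between the MV-subalgebras that they generate.
\end{lemma}

\begin{proof}
Let $W$ be a subhoop of an MV-chain. The only idempotents of the chain are $0$ and $1$, so $0\in W$ iff $W$ has an idempotent other than $1$. In this case $W$ is a subalgebra and the isomorphism preserves $0$. If $0\notin W$, then $vw>0$, that is $\neg v<w$, for all $v,w\in W$. The equalities $w\cdot\neg v=\neg(w\to v)$ and $\neg v\cdot\neg w=0$ show that the disjoint union $W\cup\neg W$ is a subalgebra whose operations are determined by $W$.
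\end{proof}

\begin{lemma}\label{l:prime}
Let $\A$ be a subalgebra of a lattice hoop $\B$, and let $P$ be a prime filter of $\A$. If $R$ is maximal among the filters of $\B$ with $R\cap A=P$, then $R$ is prime.
\end{lemma}

\begin{proof}
Let $x,y\notin R$. By maximality there are $a,b\in A\setminus P$, $r\in R$ and $m$ with $rx^m\le a$ and $ry^m\le b$. Then $r(x\vee y)^{2m}\le a\vee b\notin R$, so $x\vee y\notin R$.
\end{proof}

An \emph{S4MV-algebra} is an MV-algebra with an operation $\Box$ that preserves $\wedge$, $\cdot$ and $1$ and satisfies $\Box\Box x=\Box x\le x$. The extensions of $\SL$ are the logics of varieties of S4MV-algebras. The \emph{open} elements $a=\Box a$ of an S4MV-algebra $\M$ form a GBL-algebra $\Op(\M)$. Its implication is $a\imp b=\Box(a\to b)$, and its other operations are those of $\M$. For these facts see \cite{FZ}.

\subsection{The translation and modal companions}

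The translation $\T$ from $\mathcal L$ to $\mathcal L^{\Box}$ commutes with $\wedge,\vee,\cdot,0,1$ and satisfies
\[
\T p=\Box p,\qquad \T(\varphi\to\psi)=\Box(\T\varphi\to\T\psi).
\]
An induction on $\varphi$ gives
\begin{equation}
\Op(\M)\models\varphi\iff\M\models\T\varphi.\tag{Top}\label{Top}
\end{equation}
An extension $M$ of $\SL$ is a \emph{modal companion} of an extension $L$ of $\GBL$ if $\varphi\in L\iff\T\varphi\in M$ for all $\varphi$. We put $\tau L:=\SL+\{\T\varphi\mid\varphi\in L\}$. By \cite{FZ}, $\SL$ is a modal companion of $\GBL$.

\section{Algebraic observations}

We first describe the coordinates of a representation by open elements and show that they extend from subalgebras. Then we determine which GBL-algebras consist of \emph{all} open elements of some S4MV-algebra.

\subsection{Points and their invariants}\label{ss:points}

In this subsection an \emph{algebra} is a hoop, a lattice hoop or a GBL-algebra, in a fixed one of the three signatures.

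\begin{definition}
A \emph{point} of an algebra $\A$ is a pair $(h,G)$, where $G$ is a filter of $\A$ and $h$ is a map from $A$ to an MV-chain, such that:
\begin{enumerate}[(P1)]
\item $h$ preserves $\cdot$ and $1$, and also $\vee$ and $0$ if they are in the signature;
\item $h(a)=0$ for $a\notin G$;
\item $h(a\imp b)=h(a)\to h(b)$ whenever $a\imp b\in G$.
\end{enumerate}
The sets $P_h:=h^{-1}(1)$ and $G$ are the \emph{invariants} of the point.
\end{definition}

If $\A$ is a subalgebra of $\B$ and $(h,G)$ is a point of $\B$, then $(h{\upharpoonright}_A,G\cap A)$ is clearly a point of $\A$.

\begin{lemma}\label{l:basic}
Let $(h,G)$ be a point of $\A$ and $P=P_h$.
\begin{enumerate}[1.]
\item The map $h$ preserves meets, $P$ is a filter contained in $G$, and $h{\upharpoonright}_G$ is a homomorphism of hoops.
\item Let $w\in G\setminus P$. Then $a\imp w\in P$ for all $a\notin G$, and for all $a\in A$
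\[
a\in G\setminus P\iff(w\imp a)\imp a\notin P.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
1. We have $h(a\wedge b)=h(a)\cdot h(a\imp b)$. If $a\imp b\in G$, this is $h(a)\wedge h(b)$ by (P3). Otherwise $b\notin G$, and both expressions are $0$. The remaining claims follow at once.

2. If $a\notin G$, then $h(a\imp w)=0\to h(w)=1$, since $a\imp w\in G$. Put $a^*=(w\imp a)\imp a$. As $w\le a^*$, we have $a^*\in G$. If $a\notin G$, then $w\imp a\notin G$, so $h(a^*)=0\to0=1$. If $a\in G$, then $h(a^*)=h(w)\vee h(a)$ by item~1, and this is less than $1$ iff $a\notin P$.
\end{proof}

The maps in the next lemma are those used by P.~Jipsen and F.~Montagna \cite{JM} to embed GBL-algebras into poset products.

\begin{lemma}\label{l:exist}
Let $Q$ be a filter of $\A$ and $d\notin Q$. There is a point $(h,G)$ of $\A$ with $Q\subseteq P_h$ and $d\in G\setminus P_h$.
\end{lemma}

\begin{proof}
Let $P\supseteq Q$ be a maximal filter omitting $d$. Every non-trivial filter of $\A/P$ contains $d/P$. So $\A/P$ is subdirectly irreducible, and as a hoop it has the form $\A'\boxplus\W$ of Theorem~\ref{t:facts}(1). Since $W$ is a non-trivial filter, $d/P\in W$. Put $G=\{a\mid a/P\in W\}$ and define $h\colon A\to\widehat W$ by $h(a)=a/P$ for $a\in G$ and $h(a)=0$ otherwise. Then $P_h=P$, (P2) holds, and $h$ is monotone and preserves $\cdot$ and $1$.

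Note that $h(c)=0$ whenever $c/P$ is a lower bound of $W$: either $c\notin G$, or $c/P$ is the least element of $W=\widehat W$. This gives $h(0)=0$, and also $h(a\vee b)=0$ for $a,b\notin G$. If $a\in G$ or $b\in G$, then $a/P$ and $b/P$ are comparable, so again $h(a\vee b)=h(a)\vee h(b)$.

Let $a\imp b\in G$. If $a\in G$, then $b\in G$, and (P3) holds because $\W$ is a subhoop of $\widehat\W$. If $a\notin G$, we need $(a\imp b)/P=1$. For $b\in G$ this is part of the definition of $\boxplus$, and for $b\notin G$ it follows from $(a\imp b)/P\in A'\cap W$.
\end{proof}

We call the points constructed in this proof \emph{principal}. Taking $Q=\{1\}$ and $d=a\imp b$, we see that they \emph{separate} $\A$: if $a\not\le b$, then $h(a)\not\le h(b)$ for some principal point.

The following lemma is the main step towards amalgamation.

\begin{lemma}\label{l:extend}
Let $\A$ be a subalgebra of $\B$, let $(h,G)$ be a point of $\A$ with values in $\C$, and let $Q$ be a filter of $\B$ with $Q\cap A\subseteq P_h$. There is a point $(k,G')$ of $\B$, with values in an MV-chain extending $\C$, such that
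\[
k{\upharpoonright}_A=h,\qquad G'\cap A=G,\qquad Q\subseteq P_k.
\]
\end{lemma}

\begin{proof}
Put $P=P_h$. If $qp\le a$ with $q\in Q$, $p\in P$ and $a\in A$, then $p\imp a\in Q\cap A\subseteq P$, so $a\in P$. Replacing $Q$ by the filter generated by $Q\cup P$, we may therefore assume that $Q\cap A=P$.

\emph{Case 1: $G=P$.} Then $h$ is the characteristic function of $P$. Let $G'\supseteq Q$ be a maximal filter with $G'\cap A=P$, and let $k\colon B\to\{0,1\}\subseteq C$ be its characteristic function. Conditions (P2) and (P3) hold, and $k$ preserves $\cdot$ and $1$. If $\vee$ is in the signature, then $P$ is prime, so $G'$ is prime by Lemma~\ref{l:prime} and $k$ preserves $\vee$. If $0$ is in the signature, then $0\notin P$, so $k(0)=0$.

\emph{Case 2: $I:=G\setminus P$ is non-empty.} For each $w\in I$, Lemma~\ref{l:exist} gives a point $(k_w,G_w)$ of $\B$ such that $P_w:=P_{k_w}$ contains $Q$ and $w\in G_w\setminus P_w$. We claim that
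\begin{equation}\label{e:trace}
G_w\cap A=G.
\end{equation}
Let $a\in A$ and $a^*=(w\imp a)\imp a$. We apply Lemma~\ref{l:basic}(2) to both points.

Suppose that $a\notin G$. Then $a\imp w$ and $a^*$ belong to $P\subseteq P_w$. The first fact gives $a\notin P_w$, and the second gives $a\notin G_w\setminus P_w$. So $a\notin G_w$.

Suppose that $a\in G$. If $a\in P_w$, then $a\in G_w$, so let $a\notin P_w$. Since $h(a^*)=h(w)\vee h(a)$, one of $a^*\imp w$ and $a^*\imp a$ belongs to $P\subseteq P_w$. Neither $w$ nor $a$ is in $P_w$, so $a^*\notin P_w$, and therefore $a\in G_w$. This proves \eqref{e:trace}.

The sets $I_a=\{w\in I\mid h(a)\le h(w)\}$, $a\in I$, are non-empty and nested. Let $U$ be an ultrafilter on $I$ containing all of them. Let $\C_0$ be the ultraproduct modulo $U$ of the chains in which the maps $k_w$ take their values, and put
\[
k(b)=(k_w(b))_{w\in I}/U,\qquad G'=\{b\in B\mid\{w\mid b\in G_w\}\in U\}.
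\]
By \L o\'s's theorem $(k,G')$ is a point of $\B$. Clearly $Q\subseteq P_k$, and $G'\cap A=G$ by \eqref{e:trace}. If $a\in I$ and $w\in I_a$, then $a\imp w\in P$, so $a\notin P_w$. Hence $P_k\cap A=P$.

Thus $h{\upharpoonright}_G$ and $k{\upharpoonright}_G$ are homomorphisms of hoops with the same kernel, and $h(a)\mapsto k(a)$ is an isomorphism of $h(G)$ onto $k(G)$. By Lemma~\ref{l:subhoop} it extends to the generated subalgebras of $\C$ and $\C_0$. Amalgamate $\C$ and $\C_0$ along this isomorphism in an MV-chain. There $h$ and $k$ agree on $G$, and both vanish on $A\setminus G$.
\end{proof}

\subsection{From S4MV-algebras to GBL-algebras}

For the rest of this section $\A$ is a GBL-algebra.

\begin{definition}
An element $c\in A$ is an \emph{upper sum} of $a,b\in A$ if
\[
a\vee b\le c\quad\text{and}\quad b(c\imp a)\le ab.
\]
The algebra $\A$ is \emph{closed} if any two elements have a least upper sum.
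\end{definition}

In an MV-chain we have
\begin{equation}\label{e:sum}
b(c\to a)\to ab=(a\oplus b)\to c\qquad\text{whenever }a\vee b\le c.
\end{equation}
Indeed, $b(c\to a)=(a+b-c)\vee0$ and $ab=a+b-(a\oplus b)$. So both sides of \eqref{e:sum} equal $1$ if $c\ge a\oplus b$, and equal $1-(a\oplus b)+c$ otherwise.

Call a map $h$ from $A$ to an MV-chain \emph{regular} if it preserves $\wedge,\vee,\cdot,0,1$ and $h(a\imp b)\in\{0,\,h(a)\to h(b)\}$ for all $a,b$. The map of any point is regular.

\begin{lemma}\label{l:upper}
Let $\mathcal H$ be a family of regular maps that separates $\A$. Then $c$ is an upper sum of $a,b$ iff $h(a)\oplus h(b)\le h(c)$ for all $h\in\mathcal H$.
\end{lemma}

\begin{proof}
$\Longleftarrow$. For $h\in\mathcal H$ we have $h(a\vee b)\le h(c)$, and \eqref{e:sum} gives
\[
h(b(c\imp a))\le h(b)\cdot(h(c)\to h(a))\le h(ab).
\]

$\Longrightarrow$. If $h(a)=0$, use $b\le c$. Otherwise $h(c\imp a)\ge h(a)>0$, so $h(c\imp a)=h(c)\to h(a)$, and we apply \eqref{e:sum}.
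\end{proof}

\begin{lemma}\label{l:quot}
Surjective homomorphisms preserve least upper sums. In particular, quotients of closed algebras are closed.
\end{lemma}

\begin{proof}
Let $a\vee b\le c$ in $\A$, and put
\[
e=b(c\imp a)\imp ab,\qquad t=e\imp c.
\]
We check that $t$ is an upper sum of $a,b$, using Lemma~\ref{l:upper} for the principal points. If $h(a)=0$, then $b\le c\le t$ suffices. If $h(a)>0$, then $h$ is non-zero on $c\imp a$ and on $t$. Hence $h(e)\le(h(a)\oplus h(b))\to h(c)$ by \eqref{e:sum}, and $h(t)=h(e)\to h(c)\ge h(a)\oplus h(b)$.

Now let $\pi$ be a surjective homomorphism and $s$ the least upper sum of $a,b$. Clearly $\pi(s)$ is an upper sum of $\pi(a),\pi(b)$. Any other one has the form $\pi(c)$ with $c\ge a\vee b$. For this $c$ we have $\pi(e)=1$, so $\pi(s)\le\pi(t)=\pi(c)$.
\end{proof}

\begin{proposition}\label{p:closed}
Let $\M$ be an S4MV-algebra. If $a$ and $b$ are open, then $a\oplus b$ is open and is their least upper sum in $\Op(\M)$. So $\Op(\M)$ is closed.
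\end{proposition}

\begin{proof}
Let $g$ be an MV-homomorphism from $\M$ to an MV-chain. We claim that
\begin{equation}\label{e:dich}
g(\Box x)\in\{0,g(x)\}\quad\text{for all }x.
\end{equation}
Put $u=\Box x$. From $u=x\cdot(x\to u)$ we get $u=\Box u=u\cdot\Box(x\to u)$. If $g(u)>0$, this forces $g(\Box(x\to u))=1$, and so $g(x)\le g(u)$.

If $g(a\oplus b)>0$, then $g(\Box(a\oplus b))\ge g(a\vee b)>0$. By \eqref{e:dich}, every $g$ therefore takes the same value on $a\oplus b$ and on $\Box(a\oplus b)$, so $a\oplus b$ is open. Also by \eqref{e:dich}, the restrictions of the maps $g$ to $\Op(\M)$ are regular. They separate $\Op(\M)$, and Lemma~\ref{l:upper} finishes the proof.
\end{proof}

\subsection{From GBL-algebras to S4MV-algebras}

To prove the converse we need a normal form. It belongs to the theory of positive MV-algebras (cf.~\cite{AJKV}), and we include a proof.

\begin{lemma}\label{l:nf}
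Let $A$ be a subset of a product of MV-chains that contains $0,1$ and is closed under $\wedge,\vee,\cdot,\oplus$. Every element of the MV-subalgebra generated by $A$ is a finite product of elements $a\to b$ with $a,b\in A$.
\end{lemma}

\begin{proof}
We work in the product of the corresponding ordered groups, and identify an integer $k$ with the $k$-th multiple of $1$. Put $g_{[k]}=((g-k)\vee0)\wedge1$. If $-n\le g\le n$ for a natural number $n$, then
\begin{equation}\label{e:cuts}
g=-n+\sum_{-n\le k<n}g_{[k]}.
\end{equation}
Let $S$ be the set of all $g$ that lie between two integers and satisfy $g_{[k]}\in A$ for all $k$. It is a sublattice, contains $A$, and is closed under adding integers. For $a\in[0,1]$ we have
\[
(g+a)_{[k]}=g_{[k]}\oplus(g_{[k-1]}\cdot a).
\]
This is checked in each coordinate, according as $g\ge k$, $k-1\le g<k$ or $g<k-1$. So $S+A\subseteq S$, and then $S+S\subseteq S$ by \eqref{e:cuts}. Since $(g-g')\vee0=(g\vee g')-g'$, the set $S-S$ is an $\ell$-subgroup. Its interval $[0,1]$ is an MV-subalgebra containing $A$.

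Let $x$ be in this interval and write $1-x=g-g'$ with $g,g'\in S$. Then $g'\le g$, and \eqref{e:cuts} gives $1-x=\sum_k(g_{[k]}-g'_{[k]})$, a finite sum of non-negative terms. This means that $x$ is the product of the elements $g_{[k]}\to g'_{[k]}$.
\end{proof}

\begin{theorem}\label{t:rep}
A GBL-algebra is isomorphic to $\Op(\M)$ for some S4MV-algebra $\M$ if and only if it is closed.
\end{theorem}

\begin{proof}
One direction is Proposition~\ref{p:closed}. Let $\A$ be closed, let $s$ be the least upper sum of $a,b$, and let $(h,G)$ be a principal point, with $P=P_h$ and $\A/P=\A'\boxplus\W$. We show that $h(s)=h(a)\oplus h(b)$. The inequality $\ge$ holds by Lemma~\ref{l:upper}. For the other one we use that $s/P$ is the least upper sum of $a/P$ and $b/P$, by Lemma~\ref{l:quot}.
\begin{itemize}
\item[--] If $a,b\in G$, then $h(a)\oplus h(b)$ lies in $W$ and is an upper sum of $a/P,b/P$ by \eqref{e:sum}.
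\item[--] If exactly one of $a,b$ is in $G$, then the larger of $a/P,b/P$ is an upper sum, by the definition of $\boxplus$. So $h(s)\le h(a)\vee h(b)$.
\item[--] If $a,b\notin G$, then every element of $W$ is an upper sum. So $s/P$ is a lower bound of $W$, and $h(s)=0$.
\end{itemize}

The principal points thus identify $A$ with a subset of a product of MV-chains to which Lemma~\ref{l:nf} applies. Let $\M$ be the MV-algebra generated by $A$. Take $x=\prod_i(a_i\to b_i)\in M$ and put $u=\prod_i(a_i\imp b_i)\in A$. Then $u\le x$. Suppose that $c\in A$ and $c\le x$. Then $ca_i\le b_i$, so $c\le a_i\imp b_i$ for all $i$. In a coordinate where $c$ is non-zero, each $a_i\imp b_i$ is non-zero and hence coincides with $a_i\to b_i$, so $u$ coincides with $x$. Therefore $c\le u$.

We have shown that $u$ is the greatest element of $A$ below $x$. Put $\Box x=u$. Then $\Box\Box x=\Box x\le x$, and the open elements are those of $A$. The operation $\Box$ preserves $1$ and $\wedge$ because $A$ is a bounded sublattice, and it preserves products by the formula for $u$. Finally, $\Box(a\to b)=a\imp b$, so $\Op(\M)=\A$.
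\end{proof}

\section{Amalgamation and interpolation}

\subsection{A simultaneous representation}

Let $\prec$ be a transitive relation on a set $X$, and let $\C_x$, $x\in X$, be MV-chains. For $f\in\prod_{x\in X}C_x$ define
\[
(\Box f)(x)=\begin{cases}f(x),&\text{if $f(y)=1$ for all $y$ with $x\prec y$},\\0,&\text{otherwise.}\end{cases}
\]
In an MV-chain a product or a meet equals $1$ iff both arguments do, so $\Box$ preserves $\cdot$ and $\wedge$. Clearly $\Box1=1$ and $\Box f\le f$, and transitivity gives $\Box\Box f=\Box f$. We obtain an S4MV-algebra $\M(X)$. For a strict partial order, $\Op(\M(X))$ is the poset product of \cite{JM}; see also \cite{FZ}.

Fix one of the three signatures of Subsection~\ref{ss:points}, and algebras $\B_1,\B_2$ with a common subalgebra $\A$. As in Maksimova's construction for Heyting algebras \cite{Maks}, $X$ will consist of pairs of points that agree over $\A$. Here the agreement has to include the second invariant.

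\begin{definition}
A \emph{node} consists of an MV-chain $\C$ and points $(h_1,G_1)$ of $\B_1$ and $(h_2,G_2)$ of $\B_2$, both with values in $\C$, such that
\[
h_1{\upharpoonright}_A=h_2{\upharpoonright}_A\quad\text{and}\quad G_1\cap A=G_2\cap A.
\]
\end{definition}

\begin{lemma}\label{l:node}
Let $Q_1,Q_2$ be filters of $\B_1,\B_2$ with $Q_1\cap A=Q_2\cap A$. Let $i\in\{1,2\}$ and $d\in B_i\setminus Q_i$. There is a node with $Q_1\subseteq P_{h_1}$, $Q_2\subseteq P_{h_2}$ and $d\in G_i\setminus P_{h_i}$.
\end{lemma}

\begin{proof}
By symmetry let $i=1$. Lemma~\ref{l:exist} gives a point $(h_1,G_1)$ of $\B_1$ with $Q_1\subseteq P_{h_1}$ and $d\in G_1\setminus P_{h_1}$. We have $Q_2\cap A=Q_1\cap A\subseteq P_{h_1}$. So Lemma~\ref{l:extend} extends the restriction of this point to $\A$ to a point $(h_2,G_2)$ of $\B_2$ with $Q_2\subseteq P_{h_2}$. We regard $h_1$ as a map into the enlarged chain.
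\end{proof}

\begin{theorem}\label{t:AP}
There are an S4MV-algebra $\M$ and embeddings of $\B_1$ and $\B_2$ into $\Op(\M)$ that agree on $\A$. Consequently, the varieties of hoops, of lattice hoops and of GBL-algebras have the amalgamation property.
\end{theorem}

\begin{proof}
For every quadruple $(Q_1,Q_2,i,d)$ as in Lemma~\ref{l:node} choose a node provided by that lemma, and let $X$ be the set of chosen nodes. Denote the data of $x\in X$ by $\C_x$, $h_i^x$, $G_i^x$, and put $P_i^x=P_{h_i^x}$. Define
\[
x\prec y\iff G_1^x\subseteq P_1^y\ \text{ and }\ G_2^x\subseteq P_2^y.
\]
This relation is transitive, because $P_i^y\subseteq G_i^y$. Let $\M=\M(X)$, and define $f_i\colon B_i\to M$ by $f_i(b)(x)=h_i^x(b)$. The maps $f_1$ and $f_2$ agree on $A$. They preserve $\cdot$ and $1$, and also $\vee$ and $0$ when these are in the signature.

Fix $i$ and omit it from the notation. We show that for all $a,b\in B$
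\begin{equation}\label{e:imp}
f(a\imp b)=\Box(f(a)\to f(b)).
\end{equation}
Let $x\in X$ and $d=a\imp b$.

Suppose that $d\in G^x$. If $x\prec y$, then $d\in P^y\subseteq G^y$, so $h^y(a)\to h^y(b)=h^y(d)=1$ by (P3). Hence the right-hand side of \eqref{e:imp} takes at $x$ the value $h^x(a)\to h^x(b)$. By (P3) this is $h^x(d)$.

Suppose that $d\notin G^x$, so that $h^x(d)=0$. The filters $G_1^x$ and $G_2^x$ have the same trace on $A$. So $X$ contains the node $y$ chosen for $(G_1^x,G_2^x,i,d)$. Then $x\prec y$ and $d\in G^y\setminus P^y$, whence $h^y(a)\to h^y(b)=h^y(d)<1$. Thus the right-hand side also vanishes at $x$.

For $a=1$, \eqref{e:imp} says that $f(b)$ is open. So $f$ is a homomorphism into $\Op(\M)$. If $d\ne1$, then $f(d)(y)\ne1$ at the node $y$ chosen for $(\{1\},\{1\},i,d)$. Therefore $f$ is injective.
\end{proof}

\begin{remark}
The condition on the second invariants cannot be dropped. Let $\A=\mathbf2$, $\B_1=\Ln2$, and let $\B_2$ be the Heyting chain $0<o<1$. The identity map $h_1$ of $\Ln2$ and the characteristic function $h_2$ of $\{1\}\subseteq B_2$ agree on $\A$. Yet they cannot be the $x$-coordinates of homomorphisms $f_1,f_2$ into any $\Op(\M(X))$. Indeed, the open element $f_1(\frac12)$ would be non-zero at $x$, so it would equal $1$ at all successors of $x$. Its square is $0$, so $x$ would have no successors. Then $f_2(\neg o)(x)=1$, although $\neg o=0$.

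The reason is that the set $\{b\mid h_1(b)>0\}$ meets $A$ in $\{1\}$, while its closure under products meets $A$ in $\{0,1\}$. This is the counterpart of the growth of the ideal in \cite{An}.
\end{remark}

\subsection{Consequences}

In \cite{GT,MMT} GBL-algebras need be neither bounded nor integral. A \emph{commutative GBL-algebra} in that wider sense is a commutative residuated lattice satisfying $a((a\imp b)\wedge1)=a\wedge b$. The integral ones are our lattice hoops.

\begin{corollary}\label{c:comm}
The variety of commutative GBL-algebras in the wider sense has the amalgamation property.
\end{corollary}

\begin{proof}
By \cite{GT}, every such algebra is the direct product of an abelian $\ell$-group and a lattice hoop. The two factors are the subalgebras $\{a\mid a(a\imp1)=1\}$ and $\{a\mid a\imp1=1\}$. Hence every embedding is the product of an embedding of the first factors and an embedding of the second factors. We amalgamate the factors separately, by Theorem~\ref{t:facts}(4) and Theorem~\ref{t:AP}.
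\end{proof}

The amalgamation property of the variety of models of an extension of $\mathsf{FL_{ew}}$ implies deductive interpolation for that extension (see \cite{MMT}). So we obtain

\begin{corollary}\label{c:DIP}
The logic $\GBL$ has the deductive interpolation property.
\end{corollary}

\begin{remark}
As in the case of $\BL$ \cite{Montagna}, one cannot replace $\vdash$ by implication here. The Kleene axiom $(p\wedge\neg p)\to(q\vee\neg q)$ belongs to $\GBL$. Indeed, if $h(a\wedge\neg a)>0$ at a point $(h,G)$, then $0=a\cdot\neg a\in G$. So $h$ is a homomorphism into an MV-chain, where the axiom holds. An implicative interpolant would have no variables, and so would be equivalent to $0$ or to $1$. Both are refuted by $p=q=\frac12$ in $\Ln2$.
\end{remark}

\section{Modal companions}

\subsection{Logics with modal companions}

Theorem~\ref{t:rep} reduces the existence of a companion to a condition on GBL-algebras.

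\begin{proposition}\label{p:crit}
For an extension $L$ of $\GBL$ the following are equivalent:
\begin{enumerate}[1.]
\item $L$ has a modal companion;
\item $L$ is the logic of its closed models;
\item every model of $L$ embeds into a closed model of $L$;
\item $\tau L$ is a modal companion of $L$.
\end{enumerate}
\end{proposition}

\begin{proof}
$1\Rightarrow2$. By \eqref{Top}, $L$ is the logic of the algebras $\Op(\M)$, where $\M$ ranges over the models of a companion. These algebras are closed.

$2\Rightarrow3$. The class $\mathcal K$ of closed models of $L$ is closed under products and, by Lemma~\ref{l:quot}, under quotients. The congruence extension property gives $\mathsf{HSP}(\mathcal K)\subseteq\mathsf{ISHP}(\mathcal K)=\mathsf{IS}(\mathcal K)$.

$3\Rightarrow4$. A formula $\varphi\notin L$ fails in a closed model of $L$. By Theorem~\ref{t:rep} this model has the form $\Op(\M)$. By \eqref{Top}, $\M\models\tau L$ and $\M\not\models\T\varphi$.

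$4\Rightarrow1$ is trivial.
\end{proof}

By Lemma~\ref{l:upper} the upper sums of a pair are closed under meets, and $1$ is one of them. So finite algebras are closed, and every logic with the finite model property has a modal companion. For $n$-potent logics no such assumption is needed.

\begin{lemma}\label{l:potent}
Let $\A$ satisfy $a^n=a^{n+1}$, and suppose that every element of $\A$ has a least idempotent above it. Then $\A$ is closed.
\end{lemma}

\begin{proof}
Given $a,b$, put $x=a\vee b$, $e=x^n$ and $t=((a\imp e)(b\imp e))\imp e$. Let $\delta$ be the least idempotent above $x$.

Consider a point $(h,G)$ with $h(x)>0$. The idempotent $h(\delta)$ is non-zero, so it equals $1$. Since $e\in G$, (P3) applies to all implications in $t$. The idempotent $h(e)$ is $1$ if $h(x)=1$, and $0$ otherwise. In both cases $h(t)=h(a)\oplus h(b)$. At all other points $h(a)\oplus h(b)=0$. So $\delta t$ is an upper sum of $a,b$ by Lemma~\ref{l:upper}.

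Let $c$ be any upper sum. If $h(x)>0$, then $c\in G$ and $h(t\imp c)=h(t)\to h(c)=1$. Hence the idempotent $(t\imp c)^n$ lies above $x$. It follows that $\delta\le t\imp c$, that is, $\delta t\le c$.
\end{proof}

We adjoin the missing idempotents one at a time. The construction is modelled on one-step enrichments of Heyting algebras, which originate in A.~Kuznetsov's conservativity theorem for the proof-intuitionistic calculus \cite{Kuz}.

\begin{lemma}\label{l:step}
Let $\A$ be a GBL-algebra and $x\in A$. The variety generated by $\A$ contains an extension $\A'$ of $\A$ with a least idempotent above $x$. Moreover, if $f$ is the least idempotent above $y$ in $\A$, then it remains so in $\A'$.
\end{lemma}

\begin{proof}
Let $E$ be the set of idempotents above $x$. It contains $1$ and is closed under products, since $da=d\wedge a$ for idempotent $d$. Form the reduced power of $\A$ over the index set $E$, modulo the filter generated by the sets $E_d=\{d'\in E\mid d'\le d\}$, $d\in E$. Identify $\A$ with the classes of constant maps, and let $\delta$ be the class of the inclusion map $E\to A$. Let $\A'$ be generated by $A\cup\{\delta\}$. The last claim of the lemma is checked coordinatewise, and $\delta$ is an idempotent above $x$.

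Every element of $\A'$ has the form $p(\delta)$ for a unary polynomial $p$ of $\A$. An idempotent $d$ is congruent to $1$ modulo the filter $\{a\mid a\ge d\}$, so
\[
d\cdot p(d)=d\cdot p(1).
\]
Suppose that $p(\delta)$ is an idempotent above $x$. Then $p(d_0)\in E$ for some $d_0\in E$. The element $d_1=d_0\cdot p(d_0)$ belongs to $E$, and $d_1\le p(1)$. For $d\in E_{d_1}$ we get $d\cdot p(d)=d\cdot p(1)=d$, so $d\le p(d)$. Hence $\delta\le p(\delta)$.
\end{proof}

\begin{theorem}\label{t:potent}
If $L$ is an $n$-potent extension of $\GBL$, then $\tau L$ is a modal companion of $L$.
\end{theorem}

\begin{proof}
Let $\A\models L$. Well-order $A$ and apply Lemma~\ref{l:step} to its elements in turn, taking unions at limit stages. Repeat the whole procedure $\omega$ times. A least idempotent, once it exists, stays least at successor stages by the lemma, and hence also in unions. The resulting model of $L$ is closed by Lemma~\ref{l:potent}, and Proposition~\ref{p:crit} applies.
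\end{proof}

We turn to extensions of $\BL$. A component of a BL-chain is \emph{large} if it has more than two elements.

\begin{lemma}\label{l:chain}
A BL-chain is closed iff each of its large components is either the last one or is immediately followed by a bounded component.
\end{lemma}

\begin{proof}
If one of $a,b$ is $1$, or if they lie in different components, then $a\vee b$ is their least upper sum. Let $a,b\in W\setminus\{1\}$ for a component $\W$, and compute $a\oplus b$ in $\widehat\W$. Every $c$ that lies above all of $W\setminus\{1\}$ and outside this set is an upper sum, since $c\imp a=a$. By \eqref{e:sum}, an element $c\in W$ is an upper sum iff $a\oplus b\le c$.

So if $a\oplus b<1$, it is the least upper sum. If $a\oplus b=1$, a least upper sum exists iff $\W$ is the last component or is immediately followed by a bounded one. Finally, elements $a,b\in W\setminus\{1\}$ with $a\oplus b=1$ exist iff $\W$ is large. For bounded $\W$ take $0<a<1$ and $b=\neg a$; for unbounded $\W$ take any $a=b<1$.
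\end{proof}

\begin{theorem}\label{t:BL}
An extension $L$ of $\BL$ has a modal companion if and only if the following holds. Let a chain with components $\W_0,\dots,\W_m$ be a model of $L$, and suppose that $\W_{j-1}$ is large and $\W_j$ is unbounded. Then at least one of the two chains obtained by replacing $\W_j$ with $\mathbf2\boxplus\W_j$ or with $\widehat\W_j$ is a model of $L$.
\end{theorem}

\begin{proof}
$\Longleftarrow$. A formula outside $L$ fails in a chain that is a model of $L$. It then fails in the subalgebra formed by the first component and finitely many others. Each of the two replacements gives an extension of the chain with fewer indices $j$ of the stated kind. After finitely many replacements we reach a model of $L$ that is closed by Lemma~\ref{l:chain}. Now apply Proposition~\ref{p:crit}.

$\Longrightarrow$. By Proposition~\ref{p:crit} the given chain $\A$ is a subalgebra of a closed model $\B$ of $L$. A maximal filter $R$ with $R\cap A=\{1\}$ is prime by Lemma~\ref{l:prime}, so $\B/R$ is a chain. It is closed by Lemma~\ref{l:quot}. We may thus assume that $\B$ is a chain.

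Elements $a\le b<1$ of a BL-chain lie in the same component iff $b\imp a\ne a$. Hence each component of $\A$ lies within one component of $\B$, and different components lie within different ones. The component of $\B$ containing $\W_{j-1}$ is large and is not the last. By Lemma~\ref{l:chain} it is immediately followed by a component $\mathbf U$ with a least element $o$.

If $W_j\subseteq U$, then $W_j$ generates a copy of $\widehat\W_j$ in the MV-chain $\mathbf U$, by Lemma~\ref{l:subhoop}. So the second chain embeds into $\B$. Otherwise $U\cap A=\{1\}$, and $A\cup\{o\}$ is a subalgebra of $\B$ isomorphic to the first chain.
\end{proof}

\subsection{Logics with no modal companions}

Consider the formulas
\begin{align*}
\chi&=\neg\neg p\to((p\to p^2)\to p),\\
\chi'&=\neg(p\wedge\neg p)\vee(\neg\neg q\to q).
\end{align*}
Let $\mathbf Z^-$ be the hoop of non-positive integers under addition, and put $\A_k=\Ln k\boxplus\mathbf Z^-$ for $k\ge2$. This BL-chain validates $\chi$. Indeed, for $a\in\Ln k$ we have $\neg\neg a=a\le(a\imp a^2)\imp a$, and for $a\in\mathbf Z^-$ we have $a\imp a^2=a$. It refutes $\chi'$: take $p=\frac1k$, and let $q$ be any element of $\mathbf Z^-$ other than the unit.

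\begin{lemma}\label{l:chi}
If an extension $M$ of $\tau\BL$ contains $\T\chi$, then it contains $\T\chi'$.
\end{lemma}

\begin{proof}
By \eqref{Top} and Proposition~\ref{p:closed}, it suffices to show that every closed BL-algebra validating $\chi$ validates $\chi'$. By Lemma~\ref{l:quot} we may assume that it is a non-trivial chain. If it has only one component, then $\neg\neg q\to q$ is valid. If its first component is $\mathbf2$, then $\neg(p\wedge\neg p)$ is valid. In the remaining case Lemma~\ref{l:chain} provides a second component with a least element $o$. Then $\neg\neg o=1$ and $o^2=o$, so $\chi$ takes the value $o\ne1$ at $p=o$. This contradicts the validity of $\chi$.
\end{proof}

\begin{theorem}\label{t:none}
The logic $\BL+\{\chi\}$ has no modal companion. Moreover, a continuum of its extensions have no modal companions.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:chi}, no logic that contains $\BL+\{\chi\}$ and omits $\chi'$ has a companion. This applies to $\BL+\{\chi\}$, and to the logic $L_S$ of $\{\A_k\mid k\in S\}$ for every non-empty set $S$ of primes. It remains to distinguish the logics $L_S$. For a prime $\ell$ put
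\[
\theta_\ell=\neg p\leftrightarrow(\neg\neg p)^{\ell-1},\qquad\varepsilon_\ell=\theta_\ell\to(\neg\neg q\to q).
\]
In $\A_k$ the values of $\neg p$ and $\theta_\ell$ lie in $\Ln k$, and $\theta_\ell$ equals $1$ iff $\neg p$ equals $\frac1\ell$. The formula $\neg\neg q\to q$ takes exactly the values in $\mathbf Z^-$, and these lie above $\Ln k\setminus\{1\}$. So $\A_k\models\varepsilon_\ell$ iff $\ell$ does not divide $k$. Therefore $\varepsilon_\ell\in L_S$ iff $\ell\notin S$.
\end{proof}

In particular, the translation $\T$ cannot give a Blok--Esakia isomorphism between the extensions of $\GBL$, or of $\BL$, and the extensions of any logic containing $\SL$.

We finish with three questions that our results leave open.
\begin{enumerate}[1.]
\item Which extensions of $\GBL$ have deductive interpolation? Are there only countably many, as is the case above $\BL$ \cite{FS}?
\item Can Theorem~\ref{t:BL} be extended to an equally explicit criterion for all extensions of $\GBL$?
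\item If an extension of $\GBL$ has a modal companion, must it have a greatest one?
\end{enumerate}

\end{document}
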